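\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\HK}{HolK}
\DeclareMathOperator{\HBD}{HBD}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Weil-Petersson curvature by averaging]
{Extremal Weil-Petersson holomorphic sectional curvatures by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Wu proved that at a sufficiently thick hyperbolic surface of genus $g$ the maximal Weil-Petersson holomorphic sectional curvature is comparable to $-1/g$. We give a short proof, by adding up an orthonormal basis of the tangent space with random phases. The proof works on every thick part of moduli space and gives explicit constants. We also show that two curvature properties which Wu obtained for random surfaces hold at every point of moduli space.
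\end{abstract}

\maketitle

\section{Introduction}

Let $\MM_g$ denote the moduli space of closed hyperbolic surfaces of genus $g\geq 2$, with its Weil-Petersson metric. The tangent space at $X\in\MM_g$ is the space $\HBD(X)$ of harmonic Beltrami differentials. We write $\HK(\mu)$ for the holomorphic sectional curvature in the direction of a nonzero $\mu\in\HBD(X)$.

Tromba \cite{Tromba86} and Wolpert \cite{Wolpert86} computed the curvature tensor of this metric. They deduced that its sectional curvatures are negative and that $\HK\leq -\frac{1}{2\pi(g-1)}$. Lower bounds depending only on the injectivity radius $\inj(X)$ were found by Huang \cite{Huang07} and Teo \cite{Teo09}. Wu \cite[Theorem 1.1]{Wu17} then showed that the Tromba-Wolpert bound has the right order in $g$: if $\inj(X)\geq\epsilon_0>2\ln(3+2\sqrt2)$, the maximum of $\HK$ at $X$ is comparable to $-1/g$.

The purpose of this note is to give a simple proof of Wu's theorem, in the following stronger form. For $\epsilon>0$ put
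\[
C(\epsilon)=\frac{1}{1-\cosh^{-6}(\epsilon/2)}.
\]

\begin{theorem}\label{mt-1}
Let $\epsilon>0$, and let $X\in\MM_g$ satisfy $\inj(X)\geq\epsilon$. Then
\[
-\frac{C(\epsilon)}{\pi(g-1)}\leq \max_{\mu\in\HBD(X)}\HK(\mu)\leq-\frac{1}{2\pi(g-1)}.
\]
\end{theorem}

In Wu's range $\epsilon>2\ln(3+2\sqrt2)$ we have $\cosh(\epsilon/2)>3$, and so $C(\epsilon)<\frac{729}{728}$. There the maximum is $\asymp -1/g$ with universal constants, and the two bounds differ by a factor less than $2.003$.

By Buser-Sarnak \cite{BS94}, for some universal $c>0$ every $\MM_g$ contains a surface with injectivity radius at least $c\ln g$. Taking $\epsilon=c\ln 2$ in Theorem \ref{mt-1}, we recover \cite[Corollary 1.2]{Wu17}.

\begin{corollary}
$\displaystyle\sup_{X\in\MM_g}\ \max_{\mu\in\HBD(X)}\HK(\mu)\asymp-\frac1g$.
\end{corollary}

The proof in \cite{Wu17} builds a differential with bounded sup-norm and with squared $L^2$-norm comparable to $g$. It chooses a net in $X$, attaches a Poincar\'e series to each point of the net, and controls the sum from above and below by a maximum principle and area estimates \cite[Theorem 1.6]{Wu17}. We avoid this construction altogether. To bound the curvature from below it is enough to bound the $L^4$-norm, and a random unit vector has small $L^4$-norm. The only result we quote in the proof of Theorem \ref{mt-1} is the curvature formula.

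The same averaging helps to compare the two extremes of the curvature. Wolf-Wu \cite{WW18} showed that the minimum of $\HK$ is comparable to $-1$ at sufficiently thick surfaces. Wu \cite[Theorem 1.3]{Wu17} showed that the ratio of the minimum to the maximum is comparable to $g$ when $\inj(X)\geq\epsilon_0>2\ln(3+2\sqrt2)$. The next theorem contains this statement, and its lower bound needs no thickness.

\begin{theorem}\label{mt-2}
For every $X\in\MM_g$,
\[
\min_{\mu\in\HBD(X)}\HK(\mu)\leq-\frac{1}{12\pi}
\qquad\text{and}\qquad
\frac{\min_{\mu\in\HBD(X)}\HK(\mu)}{\max_{\mu\in\HBD(X)}\HK(\mu)}\geq\frac{g-1}{12}.
\]
If $\inj(X)\geq\epsilon$, then this ratio is at most $3C(\epsilon)(g-1)$.
\end{theorem}

Let $K(P)$ be the sectional curvature of a real two-plane $P$ tangent to $\MM_g$ at $X$, and let $h(X)=\min_PK(P)/\max_PK(P)$. Using Mirzakhani's work \cite{Mirz13}, Wu \cite[Theorems 1.4 and 1.5]{Wu17} proved that, with probability tending to $1$ as $g\to\infty$, $\min_PK(P)$ is below a universal negative constant and $h(X)$ exceeds any given number. He left open whether the first property holds at every point. Both of them do.

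\begin{theorem}\label{mt-3}
For every $X\in\MM_g$ we have $\min_PK(P)\leq-\frac1{12\pi}$ and $h(X)\geq\frac{g-1}{12}$.
\end{theorem}

The tools used here are not new. Averaging the holomorphic sectional curvature goes back to Berger \cite{Berger66}, who showed that its mean over the unit sphere is a dimensional multiple of the scalar curvature. Our proof of Theorem \ref{mt-1} is a direct version of what one gets by combining Berger's formula with Teo's lower bound for the scalar curvature \cite[Section 3]{Teo09}. Wu himself averages real sectional curvatures against Teo's Ricci bound in the proof of \cite[Theorem 1.5]{Wu17}. Our fourth moment computation is the classical one behind Khintchine's inequality; for $L^p$-norms of random holomorphic sections see Shiffman-Zelditch \cite{SZ03}. In Theorem \ref{mt-2} we test the curvature on the same Poincar\'e series as \cite{WW18, Wu17}. The difference is that we estimate it through its $L^1$-norm, which is bounded on every surface.

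\medskip
\noindent\textbf{Notation.} We write $f_1\asymp f_2$ when $f_1/f_2$ lies between two positive constants independent of $g$. Extrema over $\HBD(X)$ are taken over nonzero elements. Results of \cite{Wu17} are numbered as in its arXiv version.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{np} fixes conventions and proves two known elementary estimates. Theorem \ref{mt-1} is proved in Section \ref{sec-1}. Section \ref{sec-2}, which is not needed for Theorem \ref{mt-1}, proves Theorems \ref{mt-2} and \ref{mt-3}.

\section{Notations and Preliminaries}\label{np}

\subsection{The Weil-Petersson metric and its curvature}
Write $X=\DD/\Gamma$, where the unit disk $\DD$ carries the metric $\rho|dz|^2$ with $\rho(z)=4(1-|z|^2)^{-2}$. The area element is $dA=\rho\,dxdy$, and $X$ has area $4\pi(g-1)$. The elements of $\HBD(X)$ are the functions $\mu=\overline{\psi}/\rho$, where $\psi$ is holomorphic on $\DD$ and $(\psi\circ\gamma)\,\gamma'^2=\psi$ for all $\gamma\in\Gamma$. They form a complex vector space of dimension
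\[
N=3g-3.
\]
The modulus $|\mu|$ is a function on $X$, and $\|\mu\|_q$ denotes its $L^q(X,dA)$-norm. The Weil-Petersson Hermitian product is $\langle\mu,\nu\rangle=\int_X\mu\overline{\nu}\,dA$.

Let $\Delta\leq0$ be the Laplace-Beltrami operator of $X$, and let $D=2(2-\Delta)^{-1}$. We normalize curvatures as in \cite{Wolpert86, Wu17}, so that the formula of Tromba and Wolpert reads as follows.

\begin{theorem}[\cite{Tromba86, Wolpert86}]\label{tw}
For every nonzero $\mu\in\HBD(X)$,
\[
\HK(\mu)=-\frac{2}{\|\mu\|_2^4}\int_X D(|\mu|^2)\,|\mu|^2\,dA.
\]
\end{theorem}

The following consequence is well known.

\begin{lemma}\label{l4}
If $\|\mu\|_2=1$, then $\displaystyle -2\|\mu\|_4^4\leq\HK(\mu)\leq-\frac1{2\pi(g-1)}$.
\end{lemma}

\begin{proof}
Expand $|\mu|^2=\sum_{k\geq0}c_k\phi_k$ in a real orthonormal basis of eigenfunctions of $-\Delta$, with eigenvalues $\lambda_k\geq 0$ and with $\phi_0$ constant. Theorem \ref{tw} becomes
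\begin{equation}\label{spec}
\HK(\mu)=-2\sum_{k\geq0}\frac{2}{2+\lambda_k}\,c_k^2.
\end{equation}
The sum is at most $\sum_k c_k^2=\|\mu\|_4^4$ and at least $c_0^2=\frac{1}{4\pi(g-1)}$.
\end{proof}

\subsection{The Bergman density}
Fix an orthonormal basis $\mu_1,\dots,\mu_N$ of $\HBD(X)$, and set
\[
B(p)=\sum_{j=1}^N|\mu_j(p)|^2,\qquad \Lambda=\max_{p\in X}B(p).
\]
Orthonormality and the Cauchy-Schwarz inequality in $\mathbb{C}^N$, with its equality case, give
\begin{equation}\label{berg}
\int_XB\,dA=N,\qquad B(p)=\max_{\|\mu\|_2=1}|\mu(p)|^2.
\end{equation}
The next bound is due to Teo \cite[Section 3]{Teo09}. We include its proof.

\begin{lemma}\label{teo}
If $\inj(X)\geq\epsilon$, then $\Lambda\leq\frac{3}{4\pi}C(\epsilon)$.
\end{lemma}

\begin{proof}
Given $p\in X$, choose the covering $\DD\to X$ so that $0$ lies over $p$. The disk $|z|<t=\tanh(\epsilon/2)$ has hyperbolic radius $\epsilon$, so it embeds in $X$. Let $\mu=\overline\psi/\rho$ have $\|\mu\|_2=1$. The mean of $|\psi|^2$ on each circle about $0$ is at least $|\psi(0)|^2=16|\mu(p)|^2$. Hence
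\[
1\geq\int_{|z|<t}\frac{|\psi|^2}{\rho}\,dxdy
\geq 4|\mu(p)|^2\int_{|z|<t}(1-|z|^2)^2\,dxdy
=\frac{4\pi}{3}\big(1-(1-t^2)^3\big)|\mu(p)|^2.
\]
Since $1-t^2=\cosh^{-2}(\epsilon/2)$, the lemma follows from \eqref{berg}.
\end{proof}

\section{Proof of Theorem \ref{mt-1}}\label{sec-1}

\begin{proposition}\label{avg}
For every $X\in\MM_g$ we have $\displaystyle\max_{\mu\in\HBD(X)}\HK(\mu)\geq-\frac{4\Lambda}{N}$.
\end{proposition}

\begin{proof}
Let $\zeta_1,\dots,\zeta_N$ be independent and uniformly distributed on the unit circle, and put
\[
\mu=\frac1{\sqrt N}\sum_{j=1}^N\zeta_j\mu_j.
\]
Then $\|\mu\|_2=1$ for every choice of the $\zeta_j$. The expectation of $\zeta_i\zeta_j\overline{\zeta_k}\,\overline{\zeta_l}$ is $1$ if $(k,l)$ equals $(i,j)$ or $(j,i)$, and is $0$ otherwise. So at each $p\in X$,
\[
\EE\,|\mu(p)|^4=\frac{1}{N^2}\Big(2B(p)^2-\sum_{j=1}^N|\mu_j(p)|^4\Big)\leq\frac{2\Lambda}{N^2}\,B(p).
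\]
Integrating over $X$ and using \eqref{berg}, we get $\EE\,\|\mu\|_4^4\leq2\Lambda/N$. Some choice of the $\zeta_j$ therefore has $\|\mu\|_4^4\leq2\Lambda/N$. For this choice, Lemma \ref{l4} gives $\HK(\mu)\geq-4\Lambda/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-1}]
The upper bound is in Lemma \ref{l4}. The lower bound follows from Proposition \ref{avg}, since Lemma \ref{teo} gives
\[
\frac{4\Lambda}{N}\leq\frac{4}{3g-3}\cdot\frac{3\,C(\epsilon)}{4\pi}=\frac{C(\epsilon)}{\pi(g-1)}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{mt-2} and \ref{mt-3}}\label{sec-2}

We show that the minimum of $\HK$ is comparable to $-\Lambda$ on every surface. First we need a converse to the lower bound in Lemma \ref{l4}. With an extra factor $2/3$ it is due to Wolf-Wu \cite{WW18}, based on an estimate of Wolf \cite[Lemma 5.1]{Wolf12}; see also \cite[Section 2]{BW21}.

\begin{lemma}\label{l4-up}
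For every nonzero $\mu\in\HBD(X)$ we have $\HK(\mu)\leq-\|\mu\|_4^4/\|\mu\|_2^4$.
\end{lemma}

\begin{proof}
We may assume $\|\mu\|_2=1$. Put $f=|\mu|^2=|\psi|^2/\rho^2$, a smooth function on $X$. Away from the finitely many zeros of $f$ we have $\Delta\ln f=-2\Delta\ln\rho=-4$, that is,
\[
f\Delta f-|\nabla f|^2=-4f^2.
\]
By continuity this holds on all of $X$. Integration by parts gives $\int_X|\nabla f|^2dA=2\int_Xf^2dA$, or $\sum\lambda_kc_k^2=2\sum c_k^2$ in the notation of \eqref{spec}. By the Cauchy-Schwarz inequality and \eqref{spec},
\[
\Big(\sum c_k^2\Big)^2\leq\Big(\sum\frac{2c_k^2}{2+\lambda_k}\Big)\Big(\sum\frac{2+\lambda_k}{2}\,c_k^2\Big)=-\HK(\mu)\sum c_k^2.
\]
Since $\sum c_k^2=\|\mu\|_4^4$, the lemma follows.
\end{proof}

\begin{proposition}\label{min}
For every $X\in\MM_g$ we have $\displaystyle-2\Lambda\leq\min_{\mu\in\HBD(X)}\HK(\mu)\leq-\frac\Lambda9$.
\end{proposition}

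\begin{proof}
If $\|\mu\|_2=1$, then $|\mu|^2\leq\Lambda$ by \eqref{berg}, so $\|\mu\|_4^4\leq\Lambda$. The lower bound now follows from Lemma \ref{l4}.

For the upper bound, take $p\in X$ with $B(p)=\Lambda$, and choose the covering so that $0$ lies over $p$. Let $F$ be a Dirichlet domain for $\Gamma$. Its translates tile $\DD$, so
\[
\sum_{\gamma\in\Gamma}\int_F|\gamma'|^2\,dxdy=\pi.
\]
By the mean value inequality on small disks and their translates, the Poincar\'e series $\Theta=\sum_{\gamma\in\Gamma}\gamma'^2$ converges locally uniformly. Thus
\[
\kappa=\frac3\pi\cdot\frac{\overline\Theta}{\rho}\in\HBD(X),
\qquad
\|\kappa\|_1=\frac3\pi\int_F|\Theta|\,dxdy\leq3.
\]
We recall the classical fact that $\kappa$ represents evaluation at $0$. Any $\nu=\overline\psi/\rho\in\HBD(X)$ is bounded and satisfies $\nu\,\gamma'^2=(\nu\circ\gamma)|\gamma'|^2$. Unfolding and then averaging $\psi$ over circles gives
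\[
\langle\nu,\kappa\rangle=\frac3\pi\sum_{\gamma\in\Gamma}\int_F\nu\,\gamma'^2\,dxdy
=\frac3\pi\int_\DD\frac{\overline{\psi}}{\rho}\,dxdy
=\frac3\pi\cdot\frac{\pi}{12}\,\overline{\psi(0)}=\nu(0).
\]
Hence $\|\kappa\|_2^2=B(p)=\Lambda$ by \eqref{berg}. Applying H\"older's inequality to $|\kappa|^2=|\kappa|^{2/3}|\kappa|^{4/3}$, we obtain
\[
\Lambda^3=\|\kappa\|_2^6\leq\|\kappa\|_1^2\,\|\kappa\|_4^4\leq9\|\kappa\|_4^4.
\]
Lemma \ref{l4-up} now gives $\HK(\kappa)\leq-\|\kappa\|_4^4/\Lambda^2\leq-\Lambda/9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-2}]
By \eqref{berg}, the mean value of $B$ on $X$ is $\frac{3g-3}{4\pi(g-1)}=\frac3{4\pi}$. So $\Lambda\geq\frac{3}{4\pi}$, and Proposition \ref{min} gives $\min\HK\leq-\frac1{12\pi}$. By Propositions \ref{avg} and \ref{min} and Lemma \ref{l4},
\[
\frac{g-1}{12}=\frac{\Lambda/9}{4\Lambda/N}\leq\frac{\min\HK}{\max\HK}\leq2\Lambda\cdot2\pi(g-1).
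\]
If $\inj(X)\geq\epsilon$, the right side is at most $3C(\epsilon)(g-1)$ by Lemma \ref{teo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-3}]
Holomorphic sectional curvatures are sectional curvatures, and all sectional curvatures of $\MM_g$ are negative \cite{Tromba86, Wolpert86}. Therefore
\[
\min_PK(P)\leq\min\HK\leq\max\HK\leq\max_PK(P)<0,
\]
and both assertions follow from Theorem \ref{mt-2}.
\end{proof}

\begin{thebibliography}{Wol86}

\bibitem[Ber66]{Berger66}
M.~Berger, \emph{Sur les vari\'et\'es d'Einstein compactes}, Comptes Rendus de la IIIe R\'eunion du Groupement des Math\'ematiciens d'Expression Latine (Namur, 1965), Louvain, 1966, 35--55.

\bibitem[BW21]{BW21}
M.~Bridgeman and Y.~Wu, \emph{Uniform bounds on harmonic Beltrami differentials and Weil-Petersson curvatures}, J. Reine Angew. Math. \textbf{770} (2021), 159--181.

\bibitem[BS94]{BS94}
P.~Buser and P.~Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. \textbf{117} (1994), 27--56.

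\bibitem[Hua07]{Huang07}
Z.~Huang, \emph{The Weil-Petersson geometry on the thick part of the moduli space of Riemann surfaces}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3309--3316.

\bibitem[Mir13]{Mirz13}
M.~Mirzakhani, \emph{Growth of Weil-Petersson volumes and random hyperbolic surfaces of large genus}, J. Differential Geom. \textbf{94} (2013), 267--300.

\bibitem[SZ03]{SZ03}
B.~Shiffman and S.~Zelditch, \emph{Random polynomials of high degree and Levy concentration of measure}, Asian J. Math. \textbf{7} (2003), 627--646.

\bibitem[Teo09]{Teo09}
L.-P.~Teo, \emph{The Weil-Petersson geometry of the moduli space of Riemann surfaces}, Proc. Amer. Math. Soc. \textbf{137} (2009), 541--552.

\bibitem[Tro86]{Tromba86}
A.~J.~Tromba, \emph{On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichm\"uller space with respect to its Weil-Petersson metric}, Manuscripta Math. \textbf{56} (1986), 475--497.

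\bibitem[Wol12]{Wolf12}
M.~Wolf, \emph{The Weil-Petersson Hessian of length on Teichm\"uller space}, J. Differential Geom. \textbf{91} (2012), 129--169.

\bibitem[WW18]{WW18}
M.~Wolf and Y.~Wu, \emph{Uniform bounds for Weil-Petersson curvatures}, Proc. Lond. Math. Soc. \textbf{117} (2018), 1041--1076.

\bibitem[Wol86]{Wolpert86}
S.~A.~Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. \textbf{85} (1986), 119--145.

\bibitem[Wu17]{Wu17}
Y.~Wu, \emph{On the Weil-Petersson curvature of the moduli space of Riemann surfaces of large genus}, Int. Math. Res. Not. IMRN (2017), no.~4; arXiv:1508.00643.

\end{thebibliography}

\end{document}
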